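# The stable rank of Leavitt path algebras by the Euclidean algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara and Pardo proved that the Leavitt path algebra of a row-finite graph has stable rank 1, 2 or ∞, and determined which value occurs. We give a short elementary proof. The hard part, the upper bound 2, follows from the Euclidean algorithm on paths and a pigeonhole count.

## 1. Introduction

Let $K$ be a field, $E$ a row-finite graph, and $L=L_K(E)$ its Leavitt path algebra. Let $R=K1\oplus L$ be obtained by adjoining a new identity, even if $L$ is unital. Consider the following condition.

> **(∞)** There is a hereditary saturated set $H\subseteq E^0$ such that the graph $E/H$ is nonempty, finite and cofinal, has no sinks, and has an exit for each cycle.

**Theorem A** (Ara–Pardo [5, Theorem 2.8]). *The stable rank of $L$ is $1$ if $E$ is acyclic, $\infty$ if $E$ satisfies (∞), and $2$ otherwise.*

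**Previous proofs.** Deicke, Hong and Szymański [9] computed the stable rank of graph $C^*$-algebras. Aranda Pino, Pardo and Siles Molina [6] proved Theorem A for graphs satisfying Condition (K), and Ara and Pardo [5] removed that hypothesis. Larki and Riazi [10] extended the result to graphs that are not row-finite, using the same scheme and invoking Corollary 2.6 and Proposition 2.7 of [5].

The simplest earlier proof I know is that of [5]. It obtains the upper bound 2 in three stages.

1. A certain graded ideal is realized as a Leavitt path algebra and shown to have stable rank at most 2. This uses the description of purely infinite simple quotients, and the results of [6] based on graph traces and the monoid of projective modules.
2. The quotient by this ideal is treated by direct limits and an induction on the number of cycles.
3. The theory of elementary rank is used to show that the resulting extensions do not have stable rank 3.

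**What is new.** We replace all three stages by a direct proof of the following statement. It gives more than the bound 2, because it assumes no unimodularity.

**Theorem B.** *Suppose that $E$ does not satisfy (∞). For all $a\in R$ and $b,c\in L$ there are a column $x\in L^{2\times1}$ and a row $y\in L^{1\times 2}$ such that*
$$(a,b)\,x=0\qquad\text{and}\qquad c\,yx=c.$$
*Consequently, the two entries of $(a,b)+cy$ generate the right ideal $aR+bR+cR$.*

We also prove the remaining parts of Theorem A directly. Only two results are quoted without proof:

* Distinct paths are linearly independent in a Leavitt path algebra [1, §1.5].
* Bass's lemma [7]: if $B$ is a finite-dimensional unital algebra and $aB+cB=B$, then $a+cy$ is a unit for some $y\in B$. This is needed only for acyclic graphs.

**Sources of ideas.** The reduction of leading terms is a form of Cohn's weak algorithm [8]; see [4] for related techniques in Leavitt path algebras. Deducing stable rank at most 2 from a zero entry imitates the argument for Hermite rings [11]. The use of left infinite vertices, and of the quotient graph formed by the ancestors of a cycle, comes from [6, 9, 12]. Our "roots" are close to the source cycles of [2, 3].

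## 2. Definitions and elementary facts

**Graphs.** Vertices count as paths of length 0. If there is a path from $v$ to $w$, we say that $v$ *reaches* $w$, or is an *ancestor* of $w$. A vertex is *left finite* if it has finitely many ancestors in $E$, and *left infinite* otherwise. Ancestors of left finite vertices are left finite.

A *cycle* is a closed path of positive length whose edges have distinct sources. An *exit* is an edge that starts on the cycle but does not belong to it. A graph without sinks is *cofinal* if every vertex reaches some vertex of every infinite path.

A set $H\subseteq E^0$ is *hereditary* if it contains every vertex that it reaches. It is *saturated* if it contains every non-sink all of whose edges end in $H$. The graph $E/H$ consists of the vertices outside $H$ and the edges with range outside $H$.

Two paths are *comparable* if one is a prefix of the other. An *antichain* is a family of pairwise incomparable paths.

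**The algebra.** The algebra $L$ is generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1$, subject to
$$s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*e'=\delta_{e,e'}r(e),$$
and $v=\sum_{s(e)=v}ee^*$ for every non-sink $v$. For paths $\alpha,\beta$ these relations give
$$\alpha^*\beta=\begin{cases}\gamma&\text{if }\beta=\alpha\gamma,\\ \gamma^*&\text{if }\alpha=\beta\gamma,\\ 0&\text{if }\alpha,\beta\text{ are incomparable.}\end{cases}\tag{1}$$
Hence $L$ is spanned by the *monomials* $\alpha\beta^*$ with $r(\alpha)=r(\beta)$.

A subgraph $F$ is *complete* if each non-sink of $F$ emits the same edges in $F$ as in $E$. For a finite complete $F$, let $X_n(F)$ consist of the paths in $F$ that have length $n$, or are shorter and end at a sink of $F$. This is an antichain, and induction on $n$ using the last defining relation gives
$$p_F:=\sum_{v\in F^0}v=\sum_{\mu\in X_n(F)}\mu\mu^*.\tag{2}$$
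Note that a path in $F$ of length at least $|F^0|$ contains a cycle.

**Comparing idempotents.** For idempotent square matrices $P,P'$ over $L$, write $P\precsim P'$ if $P=AP'B$ for some matrices $A,B$ over $L$. This relation is transitive and respects block sums $\oplus$. By (2),
$$p_F\precsim\bigoplus_{\mu\in X_n(F)}r(\mu).\tag{3}$$
If $\alpha_1,\dots,\alpha_k$ is an antichain of paths starting at $v$, then $\alpha_i^*v\alpha_j=\delta_{ij}r(\alpha_i)$ by (1), so
$$r(\alpha_1)\oplus\dots\oplus r(\alpha_k)\precsim v.\tag{4}$$
In particular, $w\precsim v$ whenever $v$ reaches $w$.

**Stable rank.** Call a row or column over $R$ *normalized* if its entries are congruent to $1,0,\dots,0$ modulo $L$. A row is *$L$-unimodular* if it is normalized and right invertible over $R$. The stable rank $\operatorname{sr}(L)$ is the least $m\ge1$ for which the following holds, or $\infty$ if there is none.

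> **(SR$_m$)** For every $L$-unimodular row $(a_1,\dots,a_m,c)$ there is $y\in L^{1\times m}$ such that $(a_1,\dots,a_m)+cy$ is $L$-unimodular.

This is equivalent to the definition in [5]. That definition uses columns, but the involution $*$ interchanges rows and columns. It also asks for a normalized inverse. However, if a normalized row with first entry $a_1$ has a right inverse $B$, then $(1,0,\dots,0)^t+B(1-a_1)$ is a normalized right inverse.

## 3. Proof of Theorem B

Write $b$, $c$ and the $L$-component of $a$ as linear combinations of monomials $\alpha\beta^*$. Take the vertices of all the paths $\alpha,\beta$ that occur, and add all ancestors of those that are left finite. This gives a finite set $V$ such that
$$V\text{ contains every ancestor of each of its left finite members.}\tag{5}$$

Let $F$ be the subgraph with edges $s^{-1}(V)$ and vertices $V\cup r(s^{-1}(V))$. It is complete, and it is finite because $E$ is row-finite. Fix $n\ge|F^0|$ that is at least the length of every $\beta$ that occurs. Put $p=p_F$ and $X=X_n(F)$. Then $bp=b$ and $cp=c$.

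No $\mu\in X$ is a proper prefix of one of the paths $\beta$. So, by (1), both $a\mu$ and $b\mu$ are linear combinations of paths in $F$ with range $r(\mu)$.

### Step 1. The Euclidean algorithm

Let $I=X\times\{1,2\}$. For $i=(\mu,k)\in I$ put $w_i=r(\mu)$, and define
$$x_{(\mu,1)}=\binom{\mu}{0},\quad x_{(\mu,2)}=\binom{0}{\mu},\qquad y_{(\mu,1)}=(\mu^*,0),\quad y_{(\mu,2)}=(0,\mu^*).$$
These columns and rows have three properties:

* **(i)** $y_ix_j=\delta_{ij}w_i$;
* **(ii)** $px_i=x_i$ and $y_ip=y_i$;
* **(iii)** $f_i:=(a,b)x_i$ is a linear combination of paths in $F$ with range $w_i$.

Order the vertices and the edges of $F$ arbitrarily, and order its paths first by length and then lexicographically. This is a well-ordering, and it is preserved by appending a common path on the right. If $f_i\ne0$, let $\lambda_i$ be the largest path occurring in $f_i$.

Suppose that $\lambda_j=\lambda_i\gamma$ for some $i\neq j$. Then $\gamma$ runs from $w_i$ to $w_j$, and the largest path in $f_i\gamma$ is $\lambda_j$. Choose $t\in K$ so that this path cancels in $f_j-tf_i\gamma$, and replace
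$$x_j\ \text{ by }\ x_j-t\,x_i\gamma,\qquad y_i\ \text{ by }\ y_i+t\,\gamma y_j .$$
Properties (i)–(iii) persist. The only product that needs checking is
$$(y_i+t\gamma y_j)(x_j-tx_i\gamma)=-t\,w_i\gamma+t\,\gamma w_j=0.$$

This move makes $f_j$ zero or lowers $\lambda_j$, and leaves every other $f_k$ unchanged. So the process stops after finitely many moves. At that point
$$\text{the paths }\lambda_i\text{ with }f_i\neq0\text{ form an antichain.}\tag{6}$$
Put $Z=\{i\in I: f_i=0\}$.

### Step 2. Counting the zeros

We claim that
$$\bigoplus_{\substack{\mu\in X\\ r(\mu)\text{ left finite}}}r(\mu)\ \precsim\ \bigoplus_{i\in Z}w_i.\tag{7}$$

In this step, paths and reachability refer to $F$ unless stated otherwise; left finiteness always refers to $E$. A *component* is a class of mutually reachable vertices. Call a component $C$ a *root* if

* its vertices are left finite,
* it contains a cycle or consists of a sink of $F$, and
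* every cycle that reaches $C$ lies in $C$.

**(a) Each vertex of a root $C$ emits at most one edge into $C$.**

This is clear for a sink, so suppose that $C$ contains a cycle. Then $C\subseteq V$. Let $A$ be the set of ancestors of $C$ in $E$. By (5), $A\subseteq V$.

The set $H=E^0\setminus A$ is hereditary. Every vertex of $A$ emits an edge into $A$, so $H$ is saturated and $G=E/H$ has no sinks. The graph $G$ is a nonempty subgraph of $F$, and all its cycles lie in $C$. Thus every infinite path in $G$ meets $C$. Every vertex of $G$ reaches all of $C$ within $G$, so $G$ is cofinal.

Since (∞) fails, some cycle of $G$ has no exit in $G$. This cycle reaches all of $C$ within $G$, so its vertex set is $C$. This proves (a).

**(b) For a root $C$, the set $X_C=\{\mu\in X:r(\mu)\in C\}$ is nonempty, and every antichain of paths ending in $C$ has at most $|X_C|$ members.**

First, every path $\lambda$ ending in $C$ is comparable with some $\mu\in X_C$. If $|\lambda|<n$, then either $C$ is a sink and $\lambda\in X_C$, or $\lambda$ extends within $C$ to length $n$. If $|\lambda|\ge n$, then its prefix $\mu$ of length $n$ contains a cycle. That cycle reaches $C$, so it lies in $C$, and therefore $r(\mu)\in C$. In particular $X_C\ne\emptyset$.

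Second, two paths that end in $C$ and are comparable with the same $\mu\in X_C$ are comparable with each other. Indeed, an extension of $\mu$ that ends in $C$ stays in $C$ after $\mu$, and by (a) it has no choice of edges there. The pigeonhole principle now gives (b).

**(c) Proof of (7).**

For a root $C$, exactly $2|X_C|$ indices $i\in I$ have $w_i\in C$. By (6) and (b), at most $|X_C|$ of them have $f_i\neq0$. So at least $|X_C|$ of them lie in $Z$. Since $w\precsim w'$ for all $w,w'\in C$, summing over the roots gives
$$\bigoplus_{C\text{ a root}}\ \bigoplus_{\mu\in X_C}r(\mu)\ \precsim\ \bigoplus_{i\in Z}w_i.\tag{8}$$

Now let $\mu\in X$ be such that $w=r(\mu)$ is left finite but lies in no root. Some cycle reaches $w$: otherwise $|\mu|<n$, so $w$ would be a sink and $\{w\}$ a root. Among the components that contain a cycle and reach $w$, choose one, $C$, that is reached by no other. Then $C$ is a root.

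Pick $\nu\in X_C$, a path from $r(\nu)$ to $w$, and a longer closed path at $r(\nu)$ inside $C$. The last two paths are incomparable because $w\notin C$. By (4),
$$r(\nu)\oplus w\precsim r(\nu).$$
So the left side of (8) absorbs the remaining summands of the left side of (7), one at a time. This proves (7).

### Step 3. Conclusion

For each $\mu\in X$ with $r(\mu)$ left infinite, choose an ancestor $v_\mu\in E^0\setminus F^0$ of $r(\mu)$, taking these vertices distinct. For each of them, add to $Z$ a new index $i$ with
$$w_i=v_\mu,\qquad x_i=\binom{0}{v_\mu},\qquad y_i=(0,v_\mu).$$
We have $pv_\mu=v_\mu p=0$. Together with (ii) and $bp=b$, this shows that $y_ix_j=\delta_{ij}w_i$ and $(a,b)x_i=0$ for all $i,j$ in the enlarged set $Z$.

Let $U$ be the matrix with columns $x_i$, and $U'$ the matrix with rows $y_i$, for $i\in Z$. Then
$$(a,b)U=0,\qquad U'U=\bigoplus_{i\in Z}w_i.$$
By (3), (7) and $r(\mu)\precsim v_\mu$, we have $p\precsim U'U$. Write $p=MU'UN$ with a row $M$ and a column $N$ over $L$. Then $x=UN$ and $y=MU'$ satisfy
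$$(a,b)x=0,\qquad cyx=cp=c.$$

Finally, put $(a',b')=(a,b)+cy$. Then $(a',b')x=c$. So $a'R+b'R$ contains $c$, and hence also $a$ and $b$. The inclusion $a'R+b'R\subseteq aR+bR+cR$ is clear. ∎

## 4. Proof of Theorem A

By Theorem B, (SR$_2$) holds whenever (∞) fails. It remains to show that (SR$_1$) holds exactly when $E$ is acyclic, and that (∞) rules out every (SR$_m$). Both negative statements use the following standard observation.

**Lemma.** *Let $\pi:R\to Q$ be a homomorphism of unital rings. Let $S$ be a normalized row and $T$ a normalized column, both of length $m$, with $\pi(TS)=I_m$. If* (SR$_m$) *holds, then $\pi(ST)=1$.*

*Proof.* The row $(S,1-ST)$ is $L$-unimodular. So for some row $Y$, the row $S'=S+(1-ST)Y$ has a right inverse $B$. Apply $\pi$ and omit it from the notation. Then $TS'=I_m$, so $T=TS'B=B$ and $S'T=1$. Hence $S=S'TS=S'$, and $ST=1$. ∎

### 4.1. If $E$ is acyclic, then (SR$_1$) holds

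Let $(a,c)$ be $L$-unimodular. For a suitable finite subgraph $F$, the entries of this row and of a right inverse lie in the span $B$ of $1$ and the monomials of $F$. By (1), $B$ is a subalgebra of $R$. It is finite-dimensional because $F$ has only finitely many paths.

By Bass's lemma, $a+cy$ is a unit for some $y\in B$. Since $c=cp_F$, we may replace $y$ by $p_Fy\in L$.

### 4.2. If $E$ has a cycle, then (SR$_1$) fails

Let $\kappa$ be a cycle based at $v$, and suppose that (SR$_1$) holds. The Lemma, with $\pi=\mathrm{id}$, $S=\kappa+1-v$ and $T=\kappa^*+1-v$, gives $\kappa\kappa^*=v$. So $\kappa$ is invertible in $vLv$.

Every closed path $\alpha$ at $v$ satisfies $\kappa^k(\kappa^k)^*\alpha=\alpha\ne0$ for all $k$. By (1), $\alpha$ is comparable with every power of $\kappa$, so it is itself a power of $\kappa$. For $d\in vLv$ and large $k$, (1) also shows that $d\kappa^k$ is a linear combination of closed paths at $v$. Hence $vLv=K[\kappa,\kappa^{-1}]$. This is a Laurent polynomial ring with identity $v$, because paths are linearly independent.

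Put $z=\kappa-v$ and $f=v+z^2+z^3$. The polynomials $f$ and $z^4$ are coprime, so $(f+1-v,\,z^4)$ is $L$-unimodular. Therefore
$$(f+1-v+z^4y)h=1$$
for some $y\in L$ and $h\in R$. Left multiplication by $1-v$ gives $(1-v)h=1-v$, so $hv=vhv$. Multiplying the displayed equation by $v$ on both sides now gives $(f+z^4\,vyv)(vhv)=v$.

Units of a Laurent polynomial ring are monomials, so
$$f+z^4\,vyv=t\kappa^k\qquad\text{with }t\in K^\times,\ k\in\mathbb Z.$$
Differentiating with respect to $\kappa$ gives
$$2z+3z^2\equiv tk\,\kappa^{k-1}\pmod{z^3}.$$
Reduction modulo $z$ shows that $k=0$ in $K$. Then $2=3=0$ in $K$, a contradiction.

### 4.3. If $E$ satisfies (∞), then every (SR$_m$) fails

Let $G=E/H$ be as in (∞), and let $Q=L_K(G)$, a nonzero unital ring. Send each generator of $L$ that belongs to $G$ to the same generator of $Q$, and send the others to $0$. This respects the defining relations because $H$ is hereditary and saturated. We obtain a unital homomorphism $\pi:R\to Q$ with $\pi(L)=Q$. We now compare idempotents over $Q$.

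Cofinality, applied to the infinite path around a cycle, shows that every vertex of $G$ reaches every vertex of every cycle. Since $G$ is finite and has no sinks, it has a cycle $\kappa$. Base $\kappa$ at the source $u$ of an exit $e$. Then $e$ extends to a closed path at $u$ that is incomparable with $\kappa$. So $u\oplus u\precsim u$ by (4).

For $n=|G^0|$, every $\mu\in X_n(G)$ contains a cycle, so $r(\mu)\precsim u$. By (3), for every $m$,
$$I_{m+1}\precsim u\oplus\dots\oplus u\precsim u\precsim 1_Q.$$
Thus there are $\sigma_i,\tau_i\in Q$ with $\tau_i\sigma_j=\delta_{ij}1_Q$ for $1\le i,j\le m+1$.

Since $\pi(L)=Q$, we can lift $(\sigma_1,\dots,\sigma_m)$ to a normalized row $S$, and $(\tau_1,\dots,\tau_m)^t$ to a normalized column $T$. Then $\pi(TS)=I_m$. But $\pi(ST)\sigma_{m+1}=0$ and $\sigma_{m+1}\neq0$, so $\pi(ST)\ne1$. By the Lemma, (SR$_m$) fails.

This completes the proof of Theorem A. ∎

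**Remark.** For row-finite graphs, Step 1 also reproves the theorem of Abrams, Mantese and Tonolo [2] that finitely generated right ideals of $L$ are principal. That step does not use the failure of (∞), and it works for a row $(a_1,\dots,a_k)$ over $L$ of any length. By (2), the elements $a_j\mu$ generate the same right ideal as the $a_j$, and each move preserves this ideal. At the end, $d=\sum_{f_i\ne0}f_i\lambda_i^*$ satisfies $d\lambda_i=f_i$ by (1) and (6). So $d$ generates the ideal.

## References

1. G. Abrams, P. Ara, M. Siles Molina, *Leavitt Path Algebras*, Lecture Notes in Math. 2191, Springer, 2017.
2. G. Abrams, F. Mantese, A. Tonolo, *Leavitt path algebras are Bézout*, arXiv:1605.08317.
3. G. Abrams, T. G. Nam, N. T. Phuc, *Leavitt path algebras having unbounded generating number*, J. Pure Appl. Algebra 221 (2017).
4. P. N. Ánh, M. F. Siddoway, *Leavitt path algebras as flat bimorphic localizations*, arXiv:2108.11987.
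5. P. Ara, E. Pardo, *Stable rank of Leavitt path algebras*, Proc. Amer. Math. Soc. 136 (2008), 2375–2386.
6. G. Aranda Pino, E. Pardo, M. Siles Molina, *Exchange Leavitt path algebras and stable rank*, J. Algebra 305 (2006), 912–936.
7. H. Bass, *K-theory and stable algebra*, Publ. Math. IHÉS 22 (1964), 5–60.
8. P. M. Cohn, *Free Rings and Their Relations*, 2nd ed., Academic Press, 1985.
9. K. Deicke, J. H. Hong, W. Szymański, *Stable rank of graph algebras. Type I graph algebras and their limits*, arXiv:math/0211144.
10. H. Larki, A. Riazi, *Stable rank of Leavitt path algebras of arbitrary graphs*, Bull. Aust. Math. Soc. 88 (2013), 206–217.
11. P. Menal, J. Moncasi, *On regular rings with stable range 2*, J. Pure Appl. Algebra 24 (1982), 25–40.
12. M. Tomforde, *Stability of $C^*$-algebras associated to graphs*, arXiv:math/0205166.
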